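\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\di}{\mathrm{d}}

\title{Bayesian Predictive Inference Beyond Summable Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Predictive resampling relies on the almost sure weak convergence of predictive distributions. Battiston and Cappello proved this convergence, and asymptotic exchangeability, when the one-step drift of the predictive distribution is summable in total variation. We replace their assumption by a necessary and sufficient one: the expected remaining drift of each test function tends to zero. The result holds on any Polish space and on any event, and we identify exactly which classes of test functions can be used. For algorithms with square-summable steps, the condition reduces to convergence of the signed drift series.

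For the recursive and classical kernel rules on $\R^p$, with arbitrary kernel density and bandwidths, we obtain an exact convergence criterion. We show that the limit is either almost surely absolutely continuous or almost surely singular, and give an exact test. With bandwidth $n^{-b}$, the limit exists if and only if the kernel has a logarithmic moment. Convergence then holds in total variation if $b<1/p$, and the limit is singular if $b\ge 1/p$.
\end{abstract}

\noindent\textbf{Keywords:} Absolute Continuity, Asymptotic Exchangeability, Kernel Methods, Martingale Posterior, Predictive Resampling.

\section{Introduction}

In Bayesian predictive inference, one specifies the law $\alpha_n$ of the next observation given the first $n$, and simulates the unobserved part of the population (Fong et al., 2023). If $\alpha_n$ converges weakly almost surely (a.s.), the observations are asymptotically exchangeable (Aldous, 1985), and the conditional law of the limit $\alpha$ serves as a posterior. This paper asks which predictive rules have such a limit, and when the limit has a density.

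Convergence holds for conditionally identically distributed (c.i.d.) sequences, whose predictive distributions are martingales (Berti et al., 2004). Battiston and Cappello (2025) introduced almost c.i.d.\ (a.c.i.d.) sequences, in which the conditional mean of $\alpha_{n+1}$ is within $\xi_n$ of $\alpha_n$ in total variation. Their Theorem 1 gives convergence when $\E\sum_n\xi_n<\infty$. Battiston and Cappello (2026) weaken this to $\sum_n\xi_n<\infty$ a.s., and prove stable convergence of the shifted sequence. Leisen et al.\ (2025) use a quasi-martingale condition, and also characterize convergence in probability. Fortini et al.\ (2026) allow cancellation: on a compact response space, they give sufficient conditions involving signed tail sums of the drift.

Kernel estimators have been the main test case. Battiston and Cappello (2025) treat the recursive estimator with very rapidly decreasing bandwidths $h_n$, and ask whether the limit is absolutely continuous. Hilbert (2026) proves convergence of the recursive and classical rules when $h_n=O(n^{-b})$ and the kernel has a finite mean. Christensen et al.\ (2026) treat the classical rule on $\R$ with a centred kernel of finite variance. They study absolute continuity for the Gaussian kernel, conjecture it for other kernels, and leave convergence in total variation open. General characterizations of absolute continuity are given by Berti et al.\ (2013) for c.i.d.\ sequences and by Battiston and Cappello (2026) for a.c.i.d.\ sequences. They are expressed through the way in which $\alpha_n$ approaches its limit.

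\subsection{Preview of Contributions}

In Section~\ref{sec:main}, Theorem~\ref{thm:main} gives a necessary and sufficient condition for a.s.\ weak convergence. It contains both convergence theorems of Battiston and Cappello. It requires no total variation bound, absolute summability, uniformity over test functions or compactness. Proposition~\ref{prop:sharp} shows that its assumption on the test functions is the weakest possible, and that the path of one-step drifts cannot decide convergence in general.

The scalar ingredient of Theorem~\ref{thm:main} is a variant of the theory of martingales in the limit (Mucci, 1973; Talagrand, 1985). The passage to measures uses random indices, as in Austin et al.\ (1974), to extend a theorem of Berti et al.\ (2006) to every admissible class of test functions. Christensen et al.\ (2026) obtained this extension for smooth functions on $\R$.

Section~\ref{sec:kernel} concerns kernel rules. Theorem~\ref{thm:conv} determines all kernels and bandwidths for which they converge, and Theorem~\ref{thm:type} determines the type of the limit in all those cases. Theorem~\ref{thm:explicit} gives explicit thresholds and answers the three questions above. The proofs represent the kernel estimator as the exact filter of a hidden random walk. This is a spine construction in the tradition of Kahane and Peyri\`ere (1976) and Lyons et al.\ (1995). Random walk representations of the marginal laws of urn draws appear in Bandyopadhyay and Thacker (2017) and Mailler and Marckert (2017). Benjamini et al.\ (2009) study absolute continuity for a related branching walk. All proofs are in the Appendix.

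\medskip
\noindent\textbf{Notation.} The sequence $X=(X_n)_{n\ge1}$ takes values in a Polish space $E$, equipped with a complete metric. It is adapted to a filtration $(\G_n)_{n\ge0}$, and $\G_\infty=\sigma(\bigcup_n\G_n)$. We write $\alpha_n=\Pb(X_{n+1}\in\cdot\,|\G_n)$, $\mu(f)=\int f\,\di\mu$ and $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$. The bounded continuous and bounded Lipschitz functions are denoted by $C_b$ and $BL$. Convolution is denoted by $*$, and $C$ is a finite constant that may change between occurrences.

\section{Preliminaries}

\subsection{Drift and a.c.i.d.\ Sequences}

For a bounded Borel function $f$, define the one-step drift and the total conditional variance by
\[
\Delta_n(f)=\E(\alpha_{n+1}(f)|\G_n)-\alpha_n(f),\qquad
V(f)=\sum_{n\ge0}\mathrm{Var}(\alpha_{n+1}(f)|\G_n).
\]

\begin{definition}[A.c.i.d.; Battiston and Cappello, 2025]
Let $(\xi_n)$ be adapted and non-negative. The sequence $X$ is \emph{$(\xi_n)$-a.c.i.d.} if $|\Delta_n(\I_A)|\le\xi_n$ a.s.\ for every $n$ and every Borel set $A$.
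\end{definition}

\subsection{Test Classes}

\begin{definition}[Test Class]
A set $\F$ of bounded Borel functions is a \emph{test class} if the following holds for non-random probability measures $\mu_n$ on $E$: whenever $\mu_n(f)$ converges for every $f\in\F$, the sequence $\mu_n$ converges weakly to a probability measure.
\end{definition}

The class $BL$ is a test class, because it determines measures and convergence on it forces tightness (Bogachev, 2007, Corollary 8.6.3). So is any class whose uniformly closed linear span contains $BL$. Examples are the indicators of Borel sets and, on $\R^p$, the bounded smooth functions with bounded derivatives of all orders.

\section{Asymptotically Conditionally Identically Distributed Random Variables}\label{sec:main}

The a.c.i.d.\ condition adds up the absolute sizes of the future drifts. We keep their signs and average them given the present. The \emph{expected remaining drift} is
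\[
\Gamma_n(f)=\limsup_{m\to\infty}\Big|\sum_{k=n}^{m}\E(\Delta_k(f)|\G_n)\Big|
=\limsup_{m\to\infty}\big|\E(f(X_m)-f(X_{n+1})|\G_n)\big|.
\]

\begin{definition}[Asymptotically c.i.d.]
The sequence $X$ is \emph{asymptotically c.i.d.} on an event $H$, relative to $\F$, if $\Gamma_n(f)\to0$ a.s.\ on $H$ for every $f\in\F$.
\end{definition}

Here and below, the exceptional null set may depend on $f$.

\begin{theorem}\label{thm:main}
Let $\F$ be a test class and $H$ an event with $\Pb(H)>0$. Consider the statements
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\alpha_n$ converges weakly, a.s.\ on $H$, to a random probability measure $\alpha$;
\item $X$ is asymptotically c.i.d.\ on $H$, relative to $\F$;
\item for every $f\in\F$, the series $\sum_n\Delta_n(f)$ converges a.s.\ on $H$, not necessarily absolutely.
\end{enumerate}
Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
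\item \textup{(C)} implies \textup{(B)}, and \textup{(B)} implies \textup{(A)}.
\item If $\F\subset C_b$, then \textup{(A)} and \textup{(B)} are equivalent. Moreover, \textup{(C)} holds if and only if \textup{(A)} holds and $V(f)<\infty$ a.s.\ on $H$ for every $f\in\F$.
\item If \textup{(A)} holds, then $X$ is asymptotically exchangeable under $\Pb(\cdot|H)$: the law of $(X_{n+1},X_{n+2},\ldots)$ given $H$ converges weakly to $\E(\alpha^{\otimes\infty}|H)$.
\end{enumerate}
\end{theorem}

Taking indicators as test functions and $H=\{\sum_n\xi_n<\infty\}$ recovers the convergence theorems of Battiston and Cappello (2025, 2026), without requiring $\Pb(H)=1$. The quasi-martingale condition also implies (C). Even (C) is strictly weaker than these conditions. For example, $X_n=(-1)^n/n$ satisfies (C) with $\F=BL$, although it requires $\xi_n\ge1$ for all $n$ and has $\sum_n|\Delta_n(\sin)|=\infty$.

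For recursive algorithms, $V(f)$ is usually finite by design. Part (ii) then gives an exact criterion involving only one-step drifts.

\begin{corollary}\label{cor:steps}
Let $\F\subset C_b$ be a test class. Suppose that $|\alpha_{n+1}(f)-\alpha_n(f)|\le C_f\eta_n$ for $f\in\F$, where $C_f$ and $\eta_n$ are constants and $\sum_n\eta_n^2<\infty$. Then $\alpha_n$ converges weakly a.s.\ if and only if $\sum_n\Delta_n(f)$ converges a.s.\ for every $f\in\F$.
\end{corollary}

One might hope to use other classes $\F$, or to find a pathwise drift criterion that is exact without a condition on the steps. Neither is possible.

\begin{proposition}\label{prop:sharp}
\textup{(a)} If a set $\F$ of bounded Borel functions is not a test class, some independent sequence satisfies \textup{(C)} with $H=\Omega$ and does not converge in distribution.

\textup{(b)} There are two $\{-1,1\}$-valued sequences on one probability space, each with its own filtration, whose drifts $\Delta_n(f)$ agree a.s.\ for all $n$ and $f$, and such that $\alpha_n$ converges a.s.\ for the first and diverges a.s.\ for the second.
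\end{proposition}

\section{Examples: Kernel Estimators}\label{sec:kernel}

Let $K$ be any probability density on $\R^p$, and $h=(h_n)$ any positive deterministic sequence. Let $\zeta$ have density $K$, and let $\kappa_n$ be the law of $h_n\zeta$. Fix data $X_1,\ldots,X_N$, with $N\ge1$, and use the natural filtration. For $n\ge N$, consider the two rules
\[
\alpha_n=\frac1n\sum_{i=1}^n\delta_{X_i}*\kappa_i\quad\text{(recursive)},\qquad
\alpha_n=\frac1n\sum_{i=1}^n\delta_{X_i}*\kappa_{n+1}\quad\text{(classical)}.
\]
In the classical rule, the bandwidth is indexed by the observation that it generates.

\subsection{Existence of the Limit}\label{sec:exist}

Put $\pi_n=\alpha_n$ for the recursive rule and $\pi_n=n^{-1}\sum_{i\le n}\delta_{X_i}$ for the classical rule. Take independent random variables $Y_N\sim\pi_N$, $B_n\sim\mathrm{Bernoulli}(1/n)$ and $\zeta_n\sim K$, for $n>N$. Define the random walk
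\[
Y_n=Y_{n-1}+J_n,\qquad J_n=B_nh_n\zeta_n .
\]

\begin{proposition}\label{prop:filter}
For either rule, $X$ can be constructed jointly with this walk so that $\Pb(Y_n\in\cdot\,|\G_n)=\pi_n$ for all $n\ge N$.
\end{proposition}

The remaining drift of a kernel rule therefore comes from the remaining jumps of the walk.

\begin{theorem}\label{thm:conv}
For either rule, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\alpha_n$ converges weakly a.s.
\item $X$ is asymptotically exchangeable.
\item The two series
\begin{equation}\label{eq:series}
\sum_n\frac1n\E\min(1,|h_n\zeta|^2),\qquad
\sum_n\frac1n\E\big(h_n\zeta\,\I(|h_n\zeta|\le1)\big)
\end{equation}
converge and, for the classical rule, $h_n\to0$.
\end{enumerate}
In this case $Y=\lim_nY_n$ exists a.s., and $\alpha=\Pb(Y\in\cdot\,|\G_\infty)$.
\end{theorem}

For instance, if $K$ is centred with finite variance and $h_n\to0$, the condition is $\sum_nh_n^2/n<\infty$. The bandwidth $(\log n)^{-a}$, with $a>0$, is then admissible exactly when $a>1/2$.

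\subsection{Absolute Continuity and Total Variation}\label{sec:type}

Assume the conditions of Theorem~\ref{thm:conv}, and let $R_n=\sum_{k>n}J_k$. Put $T_n=h_n\zeta_n+R_n$ for the recursive rule and $T_n=R_n$ for the classical rule. The walk a.s.\ jumps after time $n$, so $R_n$ and $T_n$ have densities. Let $s_n$ be the density of $T_n$, and define
\[
S=\sum_{n>N}\frac{B_n\,s_n(T_n)}{n}.
\]
This series involves only the independent variables $(B_n,\zeta_n)$. By Kolmogorov's zero--one law, it is either a.s.\ finite or a.s.\ infinite.

\begin{theorem}\label{thm:type}
For either rule, under the conditions of Theorem~\ref{thm:conv}, the limit $\alpha$ is a.s.\ absolutely continuous with respect to Lebesgue measure if $S<\infty$ a.s., and a.s.\ singular otherwise.
\end{theorem}

The test can be evaluated for the usual bandwidths. Recall that $h$ is regularly varying of index $-b$ if $h_{\lfloor tn\rfloor}/h_n\to t^{-b}$ for all $t>0$.

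\begin{theorem}\label{thm:explicit}
Let $h$ be regularly varying of index $-b<0$. For either rule, $\alpha_n$ converges weakly a.s.\ if and only if $\E\log^+|\zeta|<\infty$. Assume this, and put
\[
\Sigma=\sum_n\frac1{n^2h_n^p}.
\]
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Sigma=\infty$, then $\alpha$ is a.s.\ singular, so $\TV(\alpha_n,\alpha)=1$ for all $n\ge N$. Convergence and singularity persist if $h$ is replaced by any smaller positive sequence.
\item If $b<1/p$, or if $\Sigma<\infty$ and $K\in L^2$, then $\alpha$ is a.s.\ absolutely continuous and $\TV(\alpha_n,\alpha)\to0$ a.s.
\end{enumerate}
\end{theorem}

\textit{Polynomial bandwidths.} For $h_n=cn^{-b}$ and every kernel for which the limit exists, the limit has a density exactly when $b<1/p$. For $p=1$ and $b<1$, this proves the conjecture of Christensen et al.\ (2026) and solves their total variation problem. Their Theorem 2.3, in the version cited here, states absolute continuity for the Gaussian kernel for every $b>0$. That statement needs the restriction $b<1$. For $b>1$, this can also be seen directly: most of the mass of $\alpha$ lies within $O(h_n)$ of $X_1,\ldots,X_n$, in a set of length $O(n^{1-b})$.

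\textit{The critical window.} For a bounded kernel with a logarithmic moment and $h_n^p=(\log n)^a/n$, the limit has a density exactly when $a>1$. Thus the consistency condition $nh_n^p\to\infty$ does not guarantee a density.

\textit{Rapidly decreasing bandwidths.} The bandwidth condition in Proposition 4 of Battiston and Cappello (2025) implies $h_{n+1}^dA_n/n\to0$, where $A_n=\sum_{i\le n}h_i^{-d}$ and $d>0$. Then $n(A_{n+1}/A_n-1)\to\infty$, so $A_n$ outgrows every power of $n$. So does $h_{n+1}^{-d}$, which eventually exceeds $A_n/n$. By part (a), all these bandwidths give a singular limit for every kernel with a logarithmic moment.

\section{Discussion}

Summability in total variation is one way of making the expected remaining drift vanish. By Theorem~\ref{thm:main}, this vanishing is equivalent to a.s.\ weak convergence. For kernel rules, the bandwidth must decrease fast enough for a limit to exist, and slowly enough for the limit to have a density. The standard choice $h_n\propto n^{-1/(p+4)}$ meets both requirements.

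We have not reduced the test of Theorem~\ref{thm:type} to a deterministic series when $b=1/p$, $\Sigma<\infty$ and $K\notin L^2$. Convergence in total variation is proved only for regularly varying bandwidths of negative index. Bandwidths re-estimated from the simulated data fall under Theorem~\ref{thm:main}, but not under Section~\ref{sec:kernel}.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aldous, D. (1985). Exchangeability and related topics. \emph{Lecture Notes in Math.} 1117, Springer.
\item Austin, D., Edgar, G. and Ionescu Tulcea, A. (1974). Pointwise convergence in terms of expectations. \emph{Z. Wahrsch. Verw. Gebiete} 30.
\item Bandyopadhyay, A. and Thacker, D. (2017). P\'olya urn schemes with infinitely many colors. \emph{Bernoulli} 23.
\item Battiston, M. and Cappello, L. (2025). Bayesian predictive inference beyond martingales. arXiv:2507.21874.
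\item Battiston, M. and Cappello, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.
\item Benjamini, I., Gurel-Gurevich, O. and Solomyak, B. (2009). Branching random walk with exponentially decreasing steps, and stochastically self-similar measures. \emph{Trans. Amer. Math. Soc.} 361.
\item Berti, P., Pratelli, L. and Rigo, P. (2004). Limit theorems for a class of identically distributed random variables. \emph{Ann. Probab.} 32.
\item Berti, P., Pratelli, L. and Rigo, P. (2006). Almost sure weak convergence of random probability measures. \emph{Stochastics} 78.
\item Berti, P., Pratelli, L. and Rigo, P. (2013). Exchangeable sequences driven by an absolutely continuous random measure. \emph{Ann. Probab.} 41.
\item Bingham, N., Goldie, C. and Teugels, J. (1987). \emph{Regular Variation}. Cambridge University Press.
\item Blackwell, D. and Dubins, L. (1962). Merging of opinions with increasing information. \emph{Ann. Math. Statist.} 33.
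\item Bogachev, V. (2007). \emph{Measure Theory}, Vol.\ II. Springer.
\item Christensen, D., Svardal, T., R{\o}nneberg, L. and Stoltenberg, E. (2026). Posterior uncertainty for kernel density estimates. arXiv:2607.03927, version dated 7 July 2026.
\item Fong, E., Holmes, C. and Walker, S. (2023). Martingale posterior distributions. \emph{J. R. Stat. Soc. B} 85.
\item Fortini, S., Ng, K., Petrone, S., Rousseau, J. and Wei, S. (2026). Uncertainty decomposition for Bayes-filtered transformers via Bayesian predictive inference. arXiv:2602.04596.
\item Hilbert, T. (2026). Predictive inference via kernel density estimates. arXiv:2605.14008.
\item Kahane, J.-P. and Peyri\`ere, J. (1976). Sur certaines martingales de Benoit Mandelbrot. \emph{Adv. Math.} 22.
\item Leisen, F., Pratelli, L. and Rigo, P. (2025). Weak convergence of predictive distributions. arXiv:2507.19169.
\item Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23.
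\item Mailler, C. and Marckert, J.-F. (2017). Measure-valued P\'olya urn processes. \emph{Electron. J. Probab.} 22.
\item Mucci, A. (1973). Limits for martingale-like sequences. \emph{Pacific J. Math.} 48.
\item Neveu, J. (1975). \emph{Discrete-Parameter Martingales}. North-Holland.
\item Talagrand, M. (1985). Some structure results for martingales in the limit and pramarts. \emph{Ann. Probab.} 13.
\end{list}}

\appendix

\section{Background and Auxiliary Results}

\subsection{Known Results}

\begin{enumerate}[label=(F\arabic*)]
\item If $W_n$ is uniformly bounded and $W_n\to W$ a.s., then $\E(W_n|\G_n)\to\E(W|\G_\infty)$ a.s.\ (Blackwell and Dubins, 1962, Theorem 2).
\item For a martingale $M$ with bounded increments, the events $\{M_n\text{ converges}\}$, $\{\sup_n|M_n|<\infty\}$ and $\{\sum_n\mathrm{Var}(M_{n+1}|\G_n)<\infty\}$ agree a.s.\ (Neveu, 1975).
\item If $\mu_n$ are random probability measures on a Polish space and $\mu_n(g)$ converges a.s.\ for each $g\in C_b$, then $\mu_n$ converges weakly a.s.\ to a random probability measure (Berti et al., 2006, Theorem 2.2).
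\item Let $h$ be regularly varying of index $-b<0$. Then $\log h_n/\log n\to-b$, and $h_k\le Ch_n(n/k)^{b/2}$ for all $k\ge n$. For fixed $L>1$, $h_k/h_n-(n/k)^b\to0$ uniformly over $n/L\le k\le Ln$ (Bingham et al., 1987, Chapter 1).
\end{enumerate}

\subsection{Two Convergence Lemmas}

\begin{lemma}\label{lem:transfer}
Statement \textup{(F3)} remains true when $C_b$ is replaced by any test class $\F$.
\end{lemma}

\begin{proof}
Fix $g\in C_b$, and let $\overline g$ and $\underline g$ be the upper and lower limits of $\mu_k(g)$. For even $n$, let $\tau_n$ be the least $k\ge n$ with $|\mu_k(g)-\overline g|<1/n$. For odd $n$, use $\underline g$ in place of $\overline g$. These indices are finite and measurable, so $m_n=\E\mu_{\tau_n}$ is a non-random probability measure.

For $f\in\F$, bounded convergence gives $m_n(f)\to\E\lim_k\mu_k(f)$. Since $\F$ is a test class, $m_n(g)$ converges. Its limits along even and odd indices are $\E\overline g$ and $\E\underline g$. Hence $\overline g=\underline g$ a.s., and (F3) applies.
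\end{proof}

\begin{lemma}\label{lem:scalar}
For a bounded Borel function $f$, up to null sets,
\begin{align*}
\{\Gamma_n(f)\to0\}&=\{\alpha_n(f)\text{ converges}\},\\
\Big\{\sum_n\Delta_n(f)\text{ converges}\Big\}&=\{\alpha_n(f)\text{ converges}\}\cap\{V(f)<\infty\}.
\end{align*}
\end{lemma}

\begin{proof}
Write $Z_n=\alpha_n(f)$, so that $\Gamma_n(f)=\limsup_m|\E(Z_m|\G_n)-Z_n|$. Let $W_n(f)=\sup_{k,m\ge n}|Z_k-Z_m|$. By (F1),
\begin{equation}\label{eq:osc}
\Gamma_n(f)\le\E(W_n(f)|\G_n)\longrightarrow\limsup_kZ_k-\liminf_kZ_k\quad\text{a.s.}
\end{equation}
Thus $\Gamma_n(f)\to0$ a.s.\ where $Z_n$ converges.

Conversely, by weak compactness in $L^2$ and Mazur's lemma, there are finite convex combinations $\tilde Z_j$ of $\{Z_m:m\ge j\}$ that converge a.s.\ to a bounded $\G_\infty$-measurable $Z$. For fixed $n$, we have $\E(\tilde Z_j|\G_n)\to\E(Z|\G_n)$ a.s., and therefore
\[
|\E(Z|\G_n)-Z_n|\le\Gamma_n(f)\quad\text{a.s.}
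\]
Since $\E(Z|\G_n)\to Z$ a.s., the first identity follows.

For the second, apply (F2) to the martingale $M_n=Z_n-\sum_{k<n}\Delta_k(f)$, whose conditional variances sum to $V(f)$. Where the drift series converges, $M$ is bounded. There $V(f)<\infty$, and both $M_n$ and $Z_n$ converge. Where $Z_n$ converges and $V(f)<\infty$, the martingale converges, and hence so does the drift series.
\end{proof}

\section{Proofs}

\subsection{Proofs of Section~\ref{sec:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:scalar}, (B) says that $\alpha_n(f)$ converges a.s.\ on $H$ for each $f\in\F$. Statement (C) says this together with $V(f)<\infty$ a.s.\ on $H$. Lemma~\ref{lem:transfer} involves no filtration, so it can be applied under $\Pb(\cdot|H)$. It shows that (B) implies (A). When $\F\subset C_b$, the converse follows from the definition of weak convergence. This proves (i) and (ii).

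For (iii), take $g_1,\ldots,g_k\in C_b$ bounded by one, and put $\Pi_n=\prod_{j\le k}g_j(X_{n+j})$. Conditioning on $\G_{n+k-1}$ replaces the last factor by $\alpha_{n+k-1}(g_k)$, which is within $W_n(g_k)$ of $\alpha_n(g_k)$. Iterating,
\[
\Big|\E(\Pi_n|\G_n)-\prod_{j\le k}\alpha_n(g_j)\Big|\le\sum_{j\le k}\E(W_n(g_j)|\G_n).
\]
By \eqref{eq:osc}, $\E(\Pi_n|\G_n)\to\prod_j\alpha(g_j)$ a.s.\ on $H$. Also,
\[
\E\big[\I_H\{\Pi_n-\E(\Pi_n|\G_n)\}\big]=\E\big[\{\Pb(H|\G_\infty)-\Pb(H|\G_n)\}\Pi_n\big]\to0.
\]
Hence $\E(\Pi_n|H)\to\E(\prod_j\alpha(g_j)|H)$. Such products determine weak convergence on $E^\infty$.
\end{proof}

Corollary~\ref{cor:steps} follows from part (ii), since $V(f)\le C_f^2\sum_n\eta_n^2$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Choose probability measures $\mu_n$ that converge on $\F$ but not weakly, and independent $X_n\sim\mu_n$. The drifts $\Delta_n(f)=\mu_{n+2}(f)-\mu_{n+1}(f)$ telescope, so (C) holds.

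(b) Let $Z_n\in[-1,1]$ be adapted to a filtration $(\mathcal H_n)$. Take i.i.d.\ uniform variables $U_n$ on $[-1,1]$, independent of that filtration. Put $X_{n+1}=\mathrm{sign}(Z_n-U_{n+1})$ and $\G_n=\mathcal H_n\vee\sigma(U_1,\ldots,U_n)$. Then $\alpha_n(\{1\})=(1+Z_n)/2$. It therefore suffices to construct two such processes with the same drift, one convergent and one divergent.

Let $\varepsilon_n$ be independent fair signs, with natural filtration $(\mathcal E_n)$. Put $Z_0=0$ and $Z_n=\varepsilon_n/(4\sqrt n)$. Then $Z_n\to0$, and $\E(Z_{n+1}|\mathcal E_n)-Z_n=-Z_n$.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the first $m>\tau_j$ with $|\sum_{\tau_j<k\le m}Z_k|\ge1/4$. These times are a.s.\ finite by (F2). Let $t(n)$ be the first $\tau_j\ge n$, which is a stopping time, and set
\[
Z_n'=\sum_{k=n}^{t(n)}Z_k,\qquad \mathcal H_n=\mathcal E_{t(n)}.
\]
Then $|Z'_n|\le3/4$. If $t(n)>n$, we have $Z'_{n+1}-Z'_n=-Z_n$. If $t(n)=n$, then $Z_n'=Z_n$, and $Z'_{n+1}$ is the sum over the next block, which is symmetric given $\mathcal H_n$. In both cases the drift is $-Z_n$. However, $Z'_{\tau_j}\to0$ while $|Z'_{\tau_j+1}|\ge1/4$, so $Z_n'$ diverges.
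\end{proof}

\subsection{Proofs of Section~\ref{sec:exist}}

Let $(\kappa'_n,\kappa''_n)$ equal $(\kappa_n,\delta_0)$ for the recursive rule and $(\delta_0,\kappa_n)$ for the classical rule. In both cases, for $n>N$,
\[
\alpha_{n-1}=\pi_{n-1}*\kappa''_n,\qquad \pi_n=\Big(1-\frac1n\Big)\pi_{n-1}+\frac1n\delta_{X_n}*\kappa'_n .
\]
The law of $J_n$ is $\nu_n=(1-1/n)\delta_0+\kappa_n/n$, so
\begin{equation}\label{eq:innov}
\pi_n-\pi_{n-1}*\nu_n=\frac1n(\delta_{X_n}-\alpha_{n-1})*\kappa'_n .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:filter}]
If $B_n=0$, draw $X_n$ from $\alpha_{n-1}$, using fresh randomness independent of $Y_N$ and all $(B_k,\zeta_k)$. If $B_n=1$, set $X_n=Y_{n-1}$ for the recursive rule and $X_n=Y_n$ for the classical rule. Suppose that $Y_{n-1}$ has law $\pi_{n-1}$ given $\G_{n-1}$. Then the law of $(X_n,Y_n)$ given $\G_{n-1}$ is
\[
\alpha_{n-1}(\di x)\Big[\Big(1-\frac1n\Big)\pi_{n-1}+\frac1n\delta_x*\kappa_n'\Big](\di y).
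\]
So $X_n$ has the required predictive law, and $Y_n$ has law $\pi_n$ given $\G_n$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Let $J_n^*=J_n\I(|J_n|\le1)$. By Cauchy--Schwarz, $|\E J_n^*|^2\le\E|J_n^*|^2/n$. The three-series theorem therefore shows that $Y_n$ converges a.s.\ if and only if both series in \eqref{eq:series} converge. By L\'evy's equivalence theorem, this is also equivalent to convergence of $Y_n$ in distribution.

Assume (c). Proposition~\ref{prop:filter} and (F1) give $\pi_n(f)\to\E(f(Y)|\G_\infty)$ a.s.\ for each $f\in C_b$. Using a countable convergence-determining class, $\pi_n\to\Pb(Y\in\cdot\,|\G_\infty)$ weakly a.s. Since $\kappa_n''\to\delta_0$ weakly, $\alpha_n$ has the same limit. This gives (a), and (a) implies (b) by Theorem~\ref{thm:main}.

Assume (b). Then the law of $X_{n+1}$, which is the law of $Y_n$ convolved with $\kappa''_{n+1}$, converges. For the recursive rule this proves (c).

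For the classical rule, write hats for characteristic functions. Choose $t\ne0$ at which the limiting characteristic function is non-zero. Then
\[
|\hat\pi_N(t)|\,|\hat K(h_{n+1}t)|\prod_{N<k\le n}|\hat\nu_k(t)|
\]
has a positive limit. The product over $k$ thus decreases to a positive limit, and $|\hat K(h_nt)|$ converges. Since $|\hat\nu_k(t)|\le1-(1-|\hat K(h_kt)|)/k$, the latter limit must be one. As $K$ is a density, $\sup_{|u|\ge\epsilon}|\hat K(u)|<1$ for every $\epsilon>0$, so $h_n\to0$. Hence $Y_n$ converges in distribution, and (c) holds.
\end{proof}

\subsection{Proofs of Section~\ref{sec:type}}

Let $\rho_n$ be the law of $R_n$, and put $\psi(u)=\min(|u|,u^2)$. For all real $u$ and $v$,
\begin{equation}\label{eq:psi}
e^{-u}-1+u\ge\psi(u)/3,\qquad \psi(u+v)\le4\psi(u)+4\psi(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
\textit{Step 1: colours and densities.} We give each point a colour in $\mathbb Z_2$. That is, we run the construction of Proposition~\ref{prop:filter} on the group $\R^p\times\mathbb Z_2$, starting from the product of $\pi_N$ and the uniform law, with jumps that leave the colour unchanged. Forgetting colours gives the original process, and projects the coloured limit onto the original one. This projection preserves absolute continuity and singularity, where the reference measure $\lambda$ on the group is Lebesgue measure times counting measure.

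We therefore work with the coloured process and keep the same notation. The density $s_n$ vanishes off $\R^p\times\{0\}$. The masses that $\alpha_n$ gives to the two colours form a P\'olya urn with a $\mathrm{Beta}(N/2,N/2)$ limit. Almost surely, both stay bounded away from zero.

Since $R_n$ is independent of $(\G_n,Y_n)$, the law of $Y$ given $\G_n$ is $\pi_n*\rho_n$. Let $\ell_n(y)$ be a jointly measurable density of it, and put $g_n(y)=\int s_n(y-x)\,\alpha_{n-1}(\di x)$. Convolving \eqref{eq:innov} with $\rho_n$ gives
\begin{equation}\label{eq:D}
D_n(y):=\ell_n(y)-\ell_{n-1}(y)=\frac{s_n(y-X_n)-g_n(y)}n
\end{equation}
for $\Pb\otimes\lambda$-almost every $(\omega,y)$, with all terms finite. Thus $(\ell_n(y))_n$ is a non-negative martingale for almost every $y$. As $Y$ has a density given $\G_n$, \eqref{eq:D} also holds a.s.\ at $y=Y$. Finally, $Y-X_n=T_n$ on $\{B_n=1\}$.

\textit{Step 2: if $S<\infty$ a.s., then $\alpha\ll\lambda$ a.s.} Let $\mathcal H_n$ be generated by $\G_n$, $Y_N$ and all $(B_k,\zeta_k)$, $k>N$. On $\{B_n=0\}$, the law of $X_n$ given $\mathcal H_{n-1}$ is $\alpha_{n-1}$, so $D_n(Y)$ has conditional mean zero. On $\{B_n=1\}$, we have $D_n(Y)\le s_n(T_n)/n$. Hence $\E(\ell_n(Y)|\mathcal H_N)\le\ell_N(Y)+S$, and
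\[
\sup_n\Pb(\ell_n(Y)>L)\le\epsilon_L:=\E\min\Big(1,\frac{\ell_N(Y)+S}L\Big)\longrightarrow0\quad\text{as }L\to\infty.
\]
Let $Q$ be the law of $(X,Y)$, and let $Q_0$ be the product of the law of $X$ and $\lambda$. On sets depending only on $(X_1,\ldots,X_n,Y)$, the density of $Q$ with respect to $Q_0$ is $\ell_n$. For such sets $A$, it follows that $Q(A)\le LQ_0(A)+\epsilon_L$. The monotone class theorem extends this inequality to all measurable $A$, first with $y$ restricted to a bounded set and then without restriction. So $Q\ll Q_0$, and $\alpha=\Pb(Y\in\cdot\,|\G_\infty)$ is a.s.\ absolutely continuous.

\textit{Step 3: a series that is finite almost everywhere.} We now make no assumption on $S$. Define
\[
\Lambda(y)=\sum_{n>N}\Lambda_n(y),\qquad \Lambda_n(y)=\int\psi\Big(\frac{s_n(y-x)}n\Big)\alpha_{n-1}(\di x).
\]
Fix $y$ outside the null set of Step 1. By \eqref{eq:psi},
\[
\E(e^{-\ell_n(y)}|\G_{n-1})-e^{-\ell_{n-1}(y)}\ge\tfrac13e^{-\ell_{n-1}(y)}\,\E(\psi(D_n(y))|\G_{n-1}).
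\]
The expectations of the left sides sum to at most one, and $\sup_n\ell_n(y)<\infty$ a.s. Therefore
\begin{equation}\label{eq:qv}
\sum_n\E(\psi(D_n(y))|\G_{n-1})<\infty\quad\text{a.s.}
\end{equation}
When $X_n$ and $y$ have different colours, $D_n(y)=-g_n(y)/n$. The conditional probability of this event a.s.\ stays bounded away from zero, so \eqref{eq:qv} gives $\sum_n\psi(g_n(y)/n)<\infty$. By \eqref{eq:psi} and \eqref{eq:D},
\[
\Lambda_n(y)\le4\E(\psi(D_n(y))|\G_{n-1})+4\psi(g_n(y)/n),
\]
so $\Lambda(y)<\infty$ a.s. By Fubini's theorem, the random set $\{y:\Lambda(y)=\infty\}$ is a.s.\ $\lambda$-null.

\textit{Step 4: if $S=\infty$ a.s., then $\alpha$ is carried by this set.} Put $A_n=B_n\min(1,s_n(T_n)/n)$. Given $\G_{n-1}$, the law of $(X_n,Y)$ restricted to $\{B_n=1\}$ is $n^{-1}\alpha_{n-1}(\di x)s_n(y-x)\lambda(\di y)$. Bayes' formula gives
\[
a_n:=\E(A_n|\G_{n-1},Y)=\Lambda_n(Y)/\ell_{n-1}(Y).
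\]
For a bounded set $F$, splitting according to the first $n$ with $\ell_n(Y)<\epsilon$ shows that
\[
\Pb\big(\inf_n\ell_n(Y)<\epsilon,\ Y\in F\big)\le\epsilon\lambda(F).
\]
Thus $\inf_n\ell_n(Y)>0$ a.s., and $\sum_na_n<\infty$ a.s.\ on $\{\Lambda(Y)<\infty\}$. Moreover, for every $L$,
\[
\E\sum_nA_n\I\Big(\sum_{k\le n}a_k\le L\Big)=\E\sum_na_n\I\Big(\sum_{k\le n}a_k\le L\Big)\le L.
\]
It follows that $\sum_nA_n<\infty$, and hence $S<\infty$, a.s.\ on $\{\Lambda(Y)<\infty\}$. If $S=\infty$ a.s., we conclude that
\[
\E\,\alpha(\{y:\Lambda(y)<\infty\})=\Pb(\Lambda(Y)<\infty)=0.
\]
By Step 3, $\alpha$ is a.s.\ singular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Colours are no longer needed. To cover smaller bandwidths, in Steps 1 and 2 we assume only that $h_n\le\bar h_n$, where $\bar h$ is regularly varying of index $-b<0$.

\textit{Step 1: existence and size of the jumps.} Suppose that $\E\log^+|\zeta|<\infty$. By (F4), for $\delta>0$ and all $n$,
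\[
\sum_{k>n}\E\min\Big(1,\frac{\delta|J_k|}{\bar h_n}\Big)\le\E\int_1^\infty\min(1,C\delta|\zeta|u^{-b/2})\frac{\di u}u
=\frac2b\,\E\big[\min(1,C\delta|\zeta|)+\log^+(C\delta|\zeta|)\big].
\]
The right side is finite and tends to zero with $\delta$. Hence $\sum_k|J_k|<\infty$ a.s., so the conditions of Theorem~\ref{thm:conv} hold. Since $\min(1,\cdot)$ is subadditive, the sequences $R_n/\bar h_n$ and $T_n/\bar h_n$ are tight.

Conversely, suppose that $h=\bar h$ and that $\alpha_n$ converges weakly a.s. Since $h_n\ge n^{-2b}$ eventually, \eqref{eq:series} gives $\sum_n\Pb(|\zeta|>n^{2b})/n<\infty$. This is equivalent to $\E\log^+|\zeta|<\infty$.

\textit{Step 2: singularity.} Suppose that $\sum_nn^{-2}\bar h_n^{-p}=\infty$. By tightness, for some $c>0$, each $T_n$ lies with probability at least $7/8$ in a ball of volume $c\bar h_n^p$. Put $w_n=\min(1,1/(8cn\bar h_n^p))$. Then
\[
\Pb(s_n(T_n)<nw_n)\le1/8+nw_n\,c\bar h_n^p\le1/4.
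\]
We have $t_m:=\sum_{N<n\le m}w_n/n\to\infty$. This is the assumption if $w_n<1$ eventually. Otherwise, $w_n=1$ infinitely often, and (F4) bounds $w_k$ away from zero on the corresponding intervals $[n,2n]$.

The sum $\sum_{N<n\le m}B_nw_n$ has mean $t_m$ and variance at most $t_m$. It therefore exceeds $3t_m/4$ with probability tending to one. As $B_n$ and $T_n$ are independent, its terms with $s_n(T_n)<nw_n$ have total mean at most $t_m/4$. Their sum exceeds $t_m/2$ with probability at most $1/2$. The other terms sum to at most $S$, so $\Pb(S\ge t_m/4)\ge1/2-o(1)$. By the zero--one law, $S=\infty$ a.s., and Theorem~\ref{thm:type} gives (a).

\textit{Step 3: absolute continuity.} First suppose that $K\in L^2$ and $\Sigma<\infty$. We have $\E S=\sum_n\|s_n\|_2^2/n^2$. For the recursive rule, $\|s_n\|_2\le\|K\|_2h_n^{-p/2}$, so $\E S<\infty$. For the classical rule, the first jump after time $n$ occurs at time $m$ with probability $n/(m(m-1))$. Hence
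\[
\frac{\|s_n\|_2}n\le\|K\|_2\sum_{m>n}\frac{h_m^{-p/2}}{m(m-1)}.
\]
The dual Hardy inequality $\sum_n(\sum_{m\ge n}x_m/m)^2\le4\sum_mx_m^2$ again gives $\E S<\infty$.

Now let $K$ be arbitrary and $b<1/p$. Choose $b'>b$ and $\gamma>0$ with $\beta:=(1+\gamma)b'p<1$, and put $\theta=\int\min(K,1)>0$. Realize each $\zeta_k$ as a mixture which, with probability $\theta$, uses the bounded density $\min(K,1)/\theta$. The probability that no jump in $(n,n^{1+\gamma}]$ uses this density is
\[
\prod_{n<k\le n^{1+\gamma}}(1-\theta/k)=O(n^{-\theta\gamma}).
\]
Conditioning on the first such jump, when there is one, gives $s_n=u_n+v_n$ with $u_n,v_n\ge0$, $\|u_n\|_\infty=O(n^\beta)$ and $\|v_n\|_1=O(n^{-\theta\gamma})$. By \eqref{eq:psi},
\[
\E\sum_nB_n\min\Big(1,\frac{s_n(T_n)}n\Big)=\sum_n\int\psi\Big(\frac{s_n}n\Big)\le4\sum_n\Big(\frac{\|u_n\|_\infty}{n^2}+\frac{\|v_n\|_1}n\Big)<\infty.
\]
In both cases $S<\infty$ a.s., so $\alpha$ is a.s.\ absolutely continuous. In both cases we also have $\Sigma<\infty$.

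\textit{Step 4: total variation along geometric subsequences.} Fix $q>1$ and an integer $L\ge2$. Let $n\to\infty$ along the sequence $\lfloor q^j\rfloor$, and put $m=\lfloor n/L\rfloor$. We compare, in turn,
\[
\alpha_n,\qquad \E(\alpha_n|\G_m),\qquad \E(\alpha|\G_m),\qquad\alpha .
\]

Let $\rho_{k,n}$ be the law of $Y_n-Y_k$. Then $\E(\alpha_n|\G_k)=\pi_k*\rho_{k,n}*\kappa''_{n+1}$, and \eqref{eq:innov} gives
\[
\alpha_n-\E(\alpha_n|\G_m)=\sum_{k=m+1}^n\frac1k(\delta_{X_k}-\alpha_{k-1})*\rho_{k,n}*\kappa_k'*\kappa''_{n+1}.
\]
The factor $\kappa'_k*\kappa''_{n+1}$ is $\kappa_k$ or $\kappa_{n+1}$. Split it according to $K=\min(K,M)+(K-M)^+$. For large $n$, the second part contributes at most $2\|(K-M)^+\|_1\log(2L)$ in $L^1$ norm. The first part gives a sum of $L^2(\R^p)$-valued martingale differences. By orthogonality and (F4), its expected squared norm is at most
\[
M\max_{m<i\le n+1}h_i^{-p}\sum_{k>m}k^{-2}=O\Big(\frac1{nh_n^p}\Big).
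\]
This is summable along the subsequence, by $\Sigma<\infty$ and (F4). So the first part tends to zero a.s.\ in $L^2$, and hence in $L^1$ on bounded sets. Letting $M\to\infty$, the difference $\alpha_n-\E(\alpha_n|\G_m)$ tends to zero a.s.\ in variation on bounded sets. Both terms are probability measures and $(\alpha_n)$ is a.s.\ tight. Therefore $\TV(\alpha_n,\E(\alpha_n|\G_m))\to0$ a.s.

Next, $\E(\alpha|\G_m)=\pi_m*\rho_{m,n}*\rho_n$. Put $k_0=\lfloor n/\sqrt L\rfloor$. The walk has no jump in $(m,k_0]$ with probability $m/k_0$. Conditioning on its first jump in this interval gives
\[
\TV(\E(\alpha_n|\G_m),\E(\alpha|\G_m))\le\frac m{k_0}+\max_{m<k\le k_0}\big[\TV(\kappa_k*\kappa''_{n+1},\kappa_k)+\TV(\kappa_k*\rho_n,\kappa_k)\big].
\]
For these $k$, (F4) gives $h_n/h_k\le CL^{-b/4}$. The variables $R_n/h_n$ and $h_{n+1}\zeta/h_n$ are tight, and translation of $K$ is continuous in $L^1$. Hence the upper limit in $n$ of this deterministic bound tends to zero as $L\to\infty$.

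Finally, let $\ell$ be a jointly measurable density of $\alpha$. The density of $\E(\alpha|\G_m)$ at $y$ is $\E(\ell(y)|\G_m)$, which tends to $\ell(y)$ a.s.\ for almost every $y$. Fubini's theorem and Scheff\'e's lemma give $\TV(\E(\alpha|\G_m),\alpha)\to0$ a.s. Combining the three comparisons and letting $L\to\infty$, we obtain $\TV(\alpha_n,\alpha)\to0$ a.s.\ along $\lfloor q^j\rfloor$.

\textit{Step 5: the full sequence.} For $n\le n'\le q^2n$,
\[
\TV(\alpha_n,\alpha_{n'})\le1-q^{-2}+\TV(\kappa''_{n+1},\kappa''_{n'+1}).
\]
Take the maximum over $n'$ and the upper limit in $n$. By (F4) and the continuity of dilations in $L^1$, the result tends to zero as $q\downarrow1$. The intervals $[\lfloor q^j\rfloor,q^2\lfloor q^j\rfloor]$ cover all large integers. Applying Step 4 to a sequence of values $q\downarrow1$ proves that $\TV(\alpha_n,\alpha)\to0$ a.s.
\end{proof}

\end{document}
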